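\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[Infinite energy solutions of the $p$-Laplace equation]
{A short construction of infinite energy solutions of the $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem with which Colombo and Tione disproved
the Iwaniec--Sbordone conjecture: for every $p\neq2$, the planar $p$-Laplace equation has a
continuous very weak solution with affine boundary values, with one partial derivative between
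$3/4$ and $5/4$, and with infinite energy on every open set. The proof rests on an explicit
building block and on the intermediate value theorem.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} $p$-Laplace equation, very weak solutions, staircase laminates.
\par\medskip\noindent
{\sc MSC (2020): 35D30, 35J60, 35J92.}

\section{Introduction}

Let $1<p<\infty$. Solutions of the $p$-Laplace equation
\begin{equation}\label{plap}
\dv(|Du|^{p-2}Du)=0\qquad\text{in }\Omega
\end{equation}
are usually sought among functions whose energy $\int_\Omega|Du|^p$ is finite, and in this class
they have a locally H\"older continuous gradient; see \cite{Li} for references. The equation,
however, makes sense in distributions as soon as $u\in W^{1,\max\{1,p-1\}}(\Omega)$, and one then
speaks of \emph{very weak} solutions. For $p=2$ these are smooth by Weyl's lemma. T.~Iwaniec and
C.~Sbordone \cite{IS} conjectured that, for every $p$, a very weak solution in $W^{1,r}$ with
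$r>\max\{1,p-1\}$ has locally finite energy. They proved this for $r$ close to $p$, and
J.~L.~Lewis \cite{Le} obtained the same conclusion by Lipschitz truncation.

M.~Colombo and R.~Tione \cite{CT} showed that the conjecture is true if each partial derivative
of $u$ is bounded on one side, and that it is false in general, even if one of the two partial
derivatives is bounded on both sides. The purpose of this note is to give a simple proof of their
counterexample, \cite[Theorem 1.2]{CT}.

\begin{theorem}[Colombo--Tione]\label{main}
Let $p\in(1,\infty)$, $p\neq2$. There is $\eps=\eps(p)>0$ with the following property. On every
nonempty bounded open set $\Omega\subset\R^2$, equation \eqref{plap} has a distributional solution
$u\in W^{1,\max\{1,p-1\}+\eps}(\Omega)$ which belongs to $C^\alpha(\overline\Omega)$ for all
$\alpha\in(0,1)$, is affine on $\partial\Omega$, and satisfies
\begin{equation}\label{strip}
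\frac34\le\partial_yu\le\frac54\qquad\text{a.e. in }\Omega
\end{equation}
and
\begin{equation}\label{infinite}
\int_B|Du|^p=+\infty\qquad\text{for every nonempty open }B\subset\Omega.
\end{equation}
\end{theorem}

In \cite{CT} the result is stated for a ball, and H\"older continuity is mentioned in a remark.
The proof given there uses the staircase laminates of D.~Faraco \cite{Fa,AFS} and an
in-approximation in the sense of \cite{MS}. Its longest part shows that certain sets of matrices,
parametrized by means of an infinite series, are open. B.~Kleiner, S.~M\"uller,
L.~Sz\'ekelyhidi and X.~Xie \cite[Appendix]{KMSX} later derived a counterexample from their general
theory of staircase laminates in weak $L^q$ spaces. That route is shorter, but it does not give
\eqref{strip}. Moreover, their existence theorem produces piecewise affine maps, which have finite
energy on each piece. A version of this theory in which the gradients are confined to a given open
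set is developed in \cite{BKMSV} and applied there to linear equations.

The proof below gives all the assertions of Theorem \ref{main}. It needs no in-approximation, no
general theory of laminates and no regularity theory for \eqref{plap}. Apart from basic facts on
Sobolev functions, the only tool is Vitali's covering theorem. We make no attempt to obtain a good
value of $\eps(p)$. Section \ref{plan} describes the argument and says which ideas come from earlier
work; the proof occupies Sections \ref{block}--\ref{conclusion}.

\section{Convex integration: plan of the proof of Theorem \ref{main}}\label{plan}

As in \cite{CT}, we look for a map $w=(u,v)\in W^{1,1}(\Omega,\R^2)$ with $Dw\in K$ a.e., where
\[
K\doteq\left\{\begin{pmatrix}a&b\\ |(a,b)|^{p-2}b&-|(a,b)|^{p-2}a\end{pmatrix}:\ a\in\R,\ b\in I\right\},
\qquad I\doteq\left(\frac34,\frac54\right).
\]
For such a map \eqref{strip} holds, and so does \eqref{plap}, because
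\begin{equation}\label{flux}
|Du|^{p-2}Du=(-\partial_yv,\partial_xv).
\end{equation}
We also take from \cite{CT} the shape of a step of the staircase, namely two rank-one splittings
which leave $b$ unchanged, and the insight that such steps gain integrability when $p\ne2$.

The following model computation serves only as motivation. For fixed $b$, in suitable coordinates
$(X,Y,Z)$ and at large scales, $K$ looks like the curve $(X,|X|^{k-1}X,|X|^j)$, with $k>1$ and
$0\neq j<k$. Let $0<t<1$ and let $\Lambda$ be very large. Split $(0,1,Z)$, at constant $Y$, into
the point $(1,1,1)$ of the curve and a point with $X=-t$. Split the latter, at constant $X$, into
the point $(-t,-t^k,t^j)$ of the curve and a remainder with $Y=\Lambda^k$. The remainder is
$\Lambda^k$ times larger than the starting point, while its weight is about
\[
\frac{1+t^k}{1+t}\,\Lambda^{-k}.
\]
Thus the $L^1$ norm of the remainder decreases geometrically and its $L^\infty$ norm increases
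geometrically, which gives convergence in some $L^q$ with $q>1$. Geometric growth is suggested as
a possibility in \cite[Section 3]{CT}, and it is used in this way for equations with linear growth
in \cite{SV}.

The simplification comes from two observations. The first concerns the coordinate $Z$, which causes
the openness problem in \cite{CT}. We want the remainder to be a rescaled copy of the starting
point, so its third coordinate should be of order $\Lambda^j$. Since $j<k$, it then contributes
almost nothing to the average, and $Z\approx(t+t^j)/(1+t)$. Hence, by varying $t$, a
\emph{single} long step handles a whole interval of values of $Z$. As a result, our open sets are
just boxes (Lemma \ref{split}).

The second observation is that a splitting can be realized by an explicit map whose gradient is
close to one endpoint on an open \emph{dense} set, and is \emph{equal} to the other endpoint almost
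everywhere else (Lemma \ref{lam}). Reaching $K$ exactly, and iterating only where it has not been
reached, is the scheme of \cite{MSy,KMSX,BKMSV}. Density makes the iteration go on forever in every
ball, and this yields \eqref{infinite}.

\section{Simple laminates with a dense error set}\label{block}

We will often use that the gradient of a Lipschitz map vanishes a.e.\ on its zero set. In
particular, if countably many $L$-Lipschitz maps on $\R^2$ vanish outside pairwise disjoint open
sets, then their partial sums, and hence their sum, are $L$-Lipschitz. We call this \emph{gluing}.
By a component of an open set we mean a connected component.

The next lemma is a variant of the pyramid construction of A.~Cellina and G.~Friesecke
\cite{Ce,Fr}. Taking $G=(0,1)$ in the proof would give a pyramid over a triangle.

\begin{lemma}\label{lam}
Let $M=(1-\lambda)P+\lambda Q$, where $P,Q\in\R^{2\times2}$, $\det(Q-P)=0$ and $0<\lambda<1$. Let
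$V$ be a neighborhood of $Q$, let $\omega\subset\R^2$ be bounded and open, and let $\delta>0$. Then
there are a Lipschitz map $\phi:\R^2\to\R^2$ and an open dense subset $\omega'$ of $\omega$ such
that
\begin{enumerate}[(i)]
\item $\phi=0$ outside $\omega$ and $|\phi|\le\delta$;
\item $M+D\phi=P$ a.e.\ in $\omega\setminus\omega'$;
\item each component of $\omega'$ has diameter at most $\delta$, and on it $M+D\phi$ is a constant
belonging to $V$;
\item $|\omega'|=\lambda|\omega|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Q-P=\eta\otimes e$ with $|e|=1$, and choose $\beta>0$ so small that
$Q\pm\beta\,\eta\otimes e^\perp\in V$. Let $(\sigma,\tau)$ be the coordinates of $\R^2$ in the
orthonormal basis $e,e^\perp$. Fix an open dense subset $G$ of $(0,\infty)$ which contains $(0,1)$
and has finite measure. The function $F(s)\doteq|G\cap(-\infty,s)|$ is Lipschitz, and
$F'=\mathbf 1_G$ a.e. Define
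\[
\psi(\sigma,\tau)\doteq F(\sigma-\beta|\tau|)-\lambda|\sigma|,\qquad T\doteq\{\psi>0\},\qquad
T'\doteq T\cap\{\tau\ne0,\ \sigma-\beta|\tau|\in G\}.
\]
The open set $T$ contains $(1,0)$, and on it $\beta|\tau|<\sigma<|G|/\lambda$. So $T$ is bounded,
and the open set $T'$ is dense in $T$. Since $\partial_\sigma\psi\in\{\pm\lambda,1\pm\lambda\}$
a.e., the set $\{\psi=0\}$ is null, and thus $|\partial T|=0$. The Lipschitz function
$\psi_+\doteq\max\{\psi,0\}$ vanishes outside $T$, and
\[
D\psi_+=-\lambda e\quad\text{a.e. in }T\setminus T',\qquad
D\psi_+=(1-\lambda)e-\beta\sgn(\tau)\,e^\perp\quad\text{in }T'.
\]
Therefore $M+\eta\otimes D\psi_+$ equals $P$ a.e.\ in $T\setminus T'$, and it equals one of the
matrices $Q\pm\beta\,\eta\otimes e^\perp$ on each component of $T'$. Furthermore,
$0=\int_{\R^2}\partial_\sigma\psi_+=|T'|-\lambda|T|$.

By Vitali's covering theorem and $|\partial T|=0$, almost all of $\omega$ is covered by countably
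many disjoint sets $z_i+\rho_iT\subset\omega$, with $\sup_i\rho_i$ as small as we wish. Then
\[
\phi(z)\doteq\eta\sum_i\rho_i\,\psi_+\Big(\frac{z-z_i}{\rho_i}\Big),\qquad
\omega'\doteq\bigcup_i(z_i+\rho_iT')
\]
have the required properties.
\end{proof}

\section{Definition of the open sets}\label{sets}

\subsection{Choice of coordinates}
The following coordinates allow us to treat $p>2$ and $p<2$ together. Let $S$ be the open set of
matrices whose $(1,2)$ entry $b$ lies in $I$. We write its elements as
\[
[X,Y,Z]_b\doteq\begin{pmatrix}X&b\\ bZ&-Y\end{pmatrix}\quad\text{if }p>2,\qquad
[X,Y,Z]_b\doteq\begin{pmatrix}Y&b\\ bZ&-X\end{pmatrix}\quad\text{if }p<2.
\]
For fixed $b$ these coordinates are affine, and
\begin{equation}\label{det}
\det\big([X,Y,Z]_b-[X',Y',Z']_b\big)=-(X-X')(Y-Y').
\end{equation}
Put $\kappa_b(a)\doteq|(a,b)|^{p-2}$. The function $a\mapsto a\kappa_b(a)$ is odd and unbounded, and
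its derivative $|(a,b)|^{p-4}((p-1)a^2+b^2)$ is positive, so it is a diffeomorphism of $\R$.
\begin{itemize}
\item If $p>2$, let $g_b$ be this function, $h_b\doteq\kappa_b$, $k\doteq p-1$ and $j\doteq p-2$.
\item If $p<2$, let $g_b$ be its inverse, $h_b\doteq\kappa_b\circ g_b$, $k\doteq\frac1{p-1}$ and
$j\doteq\frac{p-2}{p-1}$.
\end{itemize}
In both cases $K$ consists of the matrices
\[
\Gamma_b(X)\doteq[X,g_b(X),h_b(X)]_b,\qquad X\in\R,\ b\in I.
\]
The function $g_b$ is odd and increasing, $h_b$ is even, and both are continuous in $(X,b)$. Since
$\kappa_b(a)/a^{p-2}\to1$ as $a\to+\infty$, uniformly in $b\in I$, we have
\begin{equation}\label{asymp}
\frac{g_b(X)}{X^k}\to1,\qquad\frac{h_b(X)}{X^j}\to1\qquad\text{as }X\to+\infty,
\text{ uniformly in }b\in I.
\end{equation}
All we will need about the exponents is that
\[
k>1,\qquad j<k,\qquad j\neq0.
\]
Finally, we define the continuous projection $\pi:S\to K$ by $\pi([X,Y,Z]_b)\doteq\Gamma_b(X)$.

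\subsection{Choice of the parameters}
Since $j\ne0$, the function
\[
f(t)\doteq\frac{t+t^j}{1+t}
\]
never equals $1$ on $(0,1)$. It tends to $1$ as $t\to1$, so it is not constant on $(0,1)$. Fix
$t_1,t_2\in(0,1)$ and $c\in\R$ with
\begin{equation}\label{choicec}
f(t_1)<c<f(t_2),
\end{equation}
and let $J\subset(0,1)$ be the closed interval with endpoints $t_1,t_2$. Since $k>1$, we can fix
$\theta$ with
\begin{equation}\label{choicetheta}
\max_{t\in J}\frac{1+t^k}{1+t}<\theta<1.
\end{equation}
Given $\Lambda\ge2$, to be chosen in Lemma \ref{split}, we define for $n\ge1$ the open sets
\[
U_n\doteq\left\{[X,Y,Z]_b:\ b\in I,\quad\Big|\frac X{\Lambda^n}\Big|<\frac2\Lambda,\quad
\Big|\frac Y{\Lambda^{kn}}-1\Big|<\frac2\Lambda,\quad
\Big|\frac Z{\Lambda^{jn}}-c\Big|<\frac2\Lambda\right\}.
\]
By \eqref{asymp} we have $|\Gamma_b(X)|\le C(1+|X|^k)$, and therefore
\begin{equation}\label{size}
|N|\le C\Lambda^{kn}\qquad\text{for all }N\in U_n\cup\pi(U_n).
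\end{equation}
Here and in what follows, $C$ denotes constants which do not depend on $n$.

\section{Splitting properties of the sets \texorpdfstring{$U_n$}{Un}}

\begin{lemma}\label{split}
If $\Lambda=\Lambda(p)$ is large enough, the following holds for all $n\ge1$. The set $U_n$ is
disjoint from $K$, and every $M\in U_n$ can be written as
\[
M=(1-\lambda)P+\lambda Q,\qquad Q=(1-\mu)\pi(N)+\mu N,
\]
where $N\in U_{n+1}$, $P\in\pi(U_{n+1})$, $\det(Q-P)=0$, $\lambda,\mu\in(0,1)$ and
$\lambda\mu\le\theta\Lambda^{-k}$.
\end{lemma}

\begin{proof}
Let $r\doteq\Lambda^n\ge\Lambda$ and $M=[X,Y,Z]_b$. We write $o(1)$ for quantities which tend to $0$
as $\Lambda\to\infty$, uniformly in $n\ge1$, $M\in U_n$ and $t\in J$. Thus
\[
X=o(1)\,r,\qquad Y=(1+o(1))\,r^k,\qquad Z=(c+o(1))\,r^j.
\]
By \eqref{asymp} and the monotonicity of $g_b$, we have $s\doteq g_b^{-1}(Y)=(1+o(1))r$. For large
$\Lambda$ this gives $s\ne X$, so that $M\notin K$. It also gives $|s|<2r$, so that
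\[
P\doteq\Gamma_b(s)=[s,\ Y,\ (1+o(1))r^j]_b\in\pi(U_{n+1}).
\]
For $t\in J$, define
\[
N_t\doteq[-tr,\ \Lambda^kr^k,\ c\Lambda^jr^j]_b\in U_{n+1},\qquad\text{so that}\qquad
\pi(N_t)=[-tr,\ -g_b(tr),\ h_b(tr)]_b.
\]
By \eqref{asymp}, $g_b(tr)=(t^k+o(1))r^k$ and $h_b(tr)=(t^j+o(1))r^j$. Hence the weights
\begin{equation}\label{weights}
\mu_t\doteq\frac{Y+g_b(tr)}{\Lambda^kr^k+g_b(tr)}=\frac{1+t^k+o(1)}{\Lambda^k},\qquad
\lambda_t\doteq\frac{s-X}{s+tr}=\frac1{1+t}+o(1)
\end{equation}
lie in $(0,1)$ for large $\Lambda$, and $\lambda_t\mu_t\le\theta\Lambda^{-k}$ by
\eqref{choicetheta}. Since $j<k$, both $\mu_t$ and $\mu_t\Lambda^j$ are $o(1)$. Using
\eqref{weights}, we find
\begin{align*}
Q_t&\doteq(1-\mu_t)\pi(N_t)+\mu_tN_t=[-tr,\ Y,\ (t^j+o(1))r^j]_b,\\
M_t&\doteq(1-\lambda_t)P+\lambda_tQ_t=[X,\ Y,\ (f(t)+o(1))r^j]_b.
\end{align*}
In particular $\det(Q_t-P)=0$ by \eqref{det}, and $M_t$ can differ from $M$ only in the third
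coordinate. This coordinate is continuous in $t$. By \eqref{choicec}, for large $\Lambda$ it is
smaller than $Z$ at $t_1$ and larger than $Z$ at $t_2$. By the intermediate value theorem, $M_t=M$
for some $t\in J$.
\end{proof}

From now on $\Lambda$ is fixed so that Lemma \ref{split} holds.

\section{The inductive step and the end of the proof}\label{conclusion}

\begin{prop}\label{step}
Let $n\ge1$ and $M\in U_n$, let $\omega\subset\R^2$ be bounded and open, and let $\delta>0$. Then
there are a Lipschitz map $\phi:\R^2\to\R^2$ and an open dense subset $\omega'$ of $\omega$ such
that
\begin{enumerate}[(i)]
\item $\phi=0$ outside $\omega$ and $|\phi|\le2\delta$;
\item $M+D\phi\in\pi(U_{n+1})\subset K$ a.e.\ in $\omega\setminus\omega'$;
\item each component of $\omega'$ has diameter at most $\delta$, and on it $M+D\phi$ is a constant
belonging to $U_{n+1}$;
\item $|\omega'|\le\theta\Lambda^{-k}|\omega|$.
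\end{enumerate}
In particular, $|D\phi|\le C\Lambda^{kn}$ a.e., by \eqref{size}.
\end{prop}

\begin{proof}
Take $P,Q,N,\lambda,\mu$ from Lemma \ref{split}. The continuous map
\[
\Psi:S\to S,\qquad\Psi(R)\doteq\pi(R)+\mu^{-1}(R-\pi(R)),
\]
preserves the coordinates $X$ and $b$, and $\Psi(Q)=N$. Hence $V\doteq\Psi^{-1}(U_{n+1})$ is a
neighborhood of $Q$, and every $R\in V$ splits as
\begin{equation}\label{second}
R=(1-\mu)\pi(R)+\mu\Psi(R),\qquad\Psi(R)\in U_{n+1},\quad\pi(R)=\pi(\Psi(R))\in\pi(U_{n+1}),
\end{equation}
with $\det(\Psi(R)-\pi(R))=0$ by \eqref{det}.

Apply Lemma \ref{lam} in $\omega$ to $M=(1-\lambda)P+\lambda Q$ and $V$, and call the resulting map
and set $\chi_0$ and $\omega_0$. On each component $\omega_i$, $i\ge1$, of $\omega_0$, the matrix
$M+D\chi_0$ is a constant $R_i\in V$. Apply Lemma \ref{lam} in $\omega_i$ to the splitting
\eqref{second} of $R_i$ and the neighborhood $U_{n+1}$ of $\Psi(R_i)$, obtaining $\chi_i$ and
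$\omega_i'$. By \eqref{size} and \eqref{second}, the maps $\chi_i$, $i\ge1$, have a common Lipschitz
constant, so they can be glued. Then $\phi\doteq\chi_0+\sum_{i\ge1}\chi_i$ and
$\omega'\doteq\bigcup_{i\ge1}\omega_i'$ satisfy (i)--(iii). The set $\omega'$ is dense in
$\omega_0$, hence in $\omega$, and $|\omega'|=\mu|\omega_0|=\lambda\mu|\omega|$ gives (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the iteration.} We construct Lipschitz maps $w_n:\R^2\to\R^2$ and open dense subsets
$\Omega_1\supset\Omega_2\supset\cdots$ of $\Omega$ such that
\begin{equation}\label{induction}
Dw_n\in K\text{ a.e. in }\Omega\setminus\Omega_n,\qquad
Dw_n\text{ is a constant in }U_n\text{ on each component of }\Omega_n.
\end{equation}
Let $\Omega_1\doteq\Omega$, and let $w_1$ be a linear map with gradient in $U_1$. Given $w_n$ and
$\Omega_n$, apply Proposition \ref{step} in each component $\omega$ of $\Omega_n$, with
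$M=Dw_n|_\omega$ and $\delta=2^{-n^2}$. Glue the resulting maps into one map $\phi_n$, let
$\Omega_{n+1}$ be the union of the sets $\omega'$, and put $w_{n+1}\doteq w_n+\phi_n$. Then
\eqref{induction} holds for $n+1$, the components of $\Omega_{n+1}$ have diameter at most
$2^{-n^2}$, and
\begin{equation}\label{bounds}
\phi_n=0\text{ outside }\Omega_n,\qquad|\phi_n|\le2^{1-n^2},\qquad|D\phi_n|\le C\Lambda^{kn},
\qquad|\Omega_n|\le(\theta\Lambda^{-k})^{n-1}|\Omega|.
\end{equation}

\medskip
\emph{Step 2: the limit.} Since $\theta<1$, there is $q=q(p)>1$ with $\theta\Lambda^{k(q-1)}<1$. By
\eqref{bounds}, for every $\alpha\in(0,1)$,
\[
\int_{\R^2}|D\phi_n|^q\le C\big(\theta\Lambda^{k(q-1)}\big)^n,\qquad
\|\phi_n\|_{C^\alpha}\le C\,2^{-(1-\alpha)n^2}\Lambda^{\alpha kn}.
\]
So the series $w=(u,v)\doteq w_1+\sum_{n\ge1}\phi_n$ converges in $W^{1,q}(\Omega)$ and in every
$C^\alpha(\overline\Omega)$, and $w=w_1$ on $\partial\Omega$. For $m\ge n$ we have $D\phi_m=0$ a.e.\
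outside $\Omega_n$. Hence $Dw=Dw_n\in K$ a.e.\ in $\Omega\setminus\Omega_n$, and since
$|\Omega_n|\to0$, we get $Dw\in K$ a.e.\ in $\Omega$. This gives \eqref{strip} and \eqref{flux}, and
thus \eqref{plap}. By \eqref{flux}, both $|Du|$ and $|Du|^{p-1}=|Dv|$ are in $L^q(\Omega)$. As $u$
is bounded, $u\in W^{1,\max\{1,p-1\}+\eps}(\Omega)$ with $\eps\doteq q-1$.

\medskip
\emph{Step 3: proof of \eqref{infinite}.} Suppose that $Du\in L^p(B)$ for some ball
$B\subset\Omega$. The sets $\Omega_n$ are dense and the diameters of their components tend to $0$
uniformly, so some $\Omega_n$ has a component $\omega$ with $\overline\omega\subset B$. Let
$M\in U_n$ be the value of $Dw_n$ on $\omega$, and let $\xi$ be its first row. Since $\partial\omega$
does not meet $\Omega_n$, every $\phi_m$ with $m\ge n$ vanishes on $\partial\omega$. Thus
$\mathbf 1_\omega\phi_m$ is Lipschitz, with gradient $\mathbf 1_\omega D\phi_m$. By Step 2, the map
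$\zeta\doteq\sum_{m\ge n}\mathbf 1_\omega\phi_m$ is bounded and belongs to $W^{1,q}(\R^2,\R^2)$. It
has compact support in $B$, and $D\zeta=\mathbf 1_\omega(Dw-M)$. In particular,
\begin{equation}\label{mean}
\int_\omega(Dw-M)=0.
\end{equation}

We now use the standard uniqueness argument for finite energy solutions. By our assumption, the
first component of $\zeta$ lies in $W^{1,p}_0(B)$ and $|Du|^{p-2}Du\in L^{p/(p-1)}(B)$. So this
component is an admissible test function in \eqref{plap}. Together with the first row of
\eqref{mean}, this gives
\[
\int_\omega\big(|Du|^{p-2}Du-|\xi|^{p-2}\xi\big)\cdot(Du-\xi)=0.
\]
By the strict convexity of $|\cdot|^p$, the integrand is positive wherever $Du\ne\xi$. Hence
$Du=\xi$ a.e.\ in $\omega$. An element of $K$ is determined by its first row, so $Dw$ equals a.e.\ in
$\omega$ a single element of $K$. By \eqref{mean}, this element is $M$. This contradicts
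$U_n\cap K=\emptyset$, and the theorem is proved.
\end{proof}

\end{document}
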